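\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title[A counterexample to Amini-Harandi's problem]
{A counterexample to Amini-Harandi's problem on multi-valued quasi-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent{\bf Abstract.} We show that \'Ciri\'c's fixed point theorem for quasi-contractions does not extend to multi-valued mappings, which settles a problem of Amini-Harandi. The exact threshold for the contraction constant is $1/\sqrt[3]{3}$. Counterexamples also exist on every infinite-dimensional convex set and, with closed convex values, on the simplex of $\ell_1$.\par}

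\section{Introduction and Preliminaries}

Throughout, $(X,d)$ is a nonempty metric space and $CB(X)$ stands for the family of its nonempty closed bounded subsets. For $x\in X$ and $A,B\in CB(X)$, write
$$\dist(x,A):=\inf_{y\in A}d(x,y),\qquad e(A,B):=\sup_{x\in A}\dist(x,B),$$
and let $H(A,B):=\max\{e(A,B),e(B,A)\}$ be the Hausdorff distance. Given $T:X\to CB(X)$, put
\begin{multline*}
M(x,y):=\max\{d(x,y),\ \dist(x,T(x)),\ \dist(y,T(y)),\\ \dist(x,T(y)),\ \dist(y,T(x))\}.
\end{multline*}
The mapping $T$ is a \emph{quasi-contraction with constant} $q\in[0,1)$ if
\begin{equation}\label{QC}
H(T(x),T(y))\le qM(x,y)\quad\text{for all }x,y\in X.
\end{equation}
This condition is unaffected when $d$ is multiplied by a positive number. A fixed point of $T$ is a point $x$ with $x\in T(x)$.

In 1969, Nadler \cite{N69} proved that, on a complete space, $T$ has a fixed point if \eqref{QC} holds with $d(x,y)$ in place of $M(x,y)$. In 1974, \'Ciri\'c \cite{C74} proved that every single-valued quasi-contraction on a complete space has a fixed point. Both results hold for all $q<1$. In 2011, Amini-Harandi combined them for small constants and asked about the remaining ones.

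\begin{theorem}[\cite{A11}]\label{THMA}
If $(X,d)$ is complete, then every quasi-contraction $T:X\to CB(X)$ with constant $q<1/2$ has a fixed point.
\end{theorem}

\begin{ques}[\cite{A11}]\label{QA}
Does Theorem \ref{THMA} remain true for $1/2\le q<1$?
\end{ques}

In 2012, Haghi, Rezapour and Shahzad \cite{HRS12} gave a simpler proof of Theorem \ref{THMA}, and Aydi, Bota, Karap{\i}nar and Mitrovi\'c \cite{ABKM12} extended it to $b$-metric spaces. Every $q<1$ is admissible when the last two terms in $M(x,y)$ are replaced by their average; see, e.g., \cite[Theorem 3.3]{MM17}. Affirmative answers to the problem were pursued in 2018 by Khojasteh, Rold\'an L\'opez de Hierro and Moradi \cite{KRM18}. In 2019, Pourrazi, Khojasteh, Javahernia and Khandani \cite{PKJK19} recorded it as open and answered it under additional local constraints. We also recall that the range in Theorem \ref{THMA} has been enlarged to $q<3^{-1/3}$, we believe by N.~Lu, F.~He and coauthors. We cannot supply an exact reference, so we include a proof of that result and claim no priority for it.

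Recently, Nguyen \cite{N26} answered Reich's problem on nonlinear multi-valued contractions in the negative. His idea is to take as the value at a point the whole space with a hole removed, the hole being placed so that it covers the point. In each coordinate of $c_0$, he deletes from $[-1,1]$ an open interval of radius $\alpha$ centered at $(1-\alpha)t$. Two such sets are at Hausdorff distance at most $\alpha$, the depth of the hole, however far apart the holes are.

We apply this idea to Question \ref{QA}. The bound by the depth of the hole gives \eqref{QC} for distant points. For nearby points, we place the deepest part of the hole of $T(x)$ at a neighbor $y$ of $x$, so that the term $\dist(y,T(x))$ is large. Section 2 gives a counterexample on $14$ points with $q=3^{-1/3}$. Section 3 shows that this constant is the exact threshold. Section 4 shows that the answer stays negative on convex subsets of normed spaces, even for mappings with convex values.

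\section{A counterexample}

We first describe the space and one hole in it. Let $a=3^{1/3}$, so that $1<a<2<a^2<a^3=3$. For $i\in\Z_N$, let $|i|$ be the least absolute value of an integer in the class $i$. Consider the set
$$X=\{i^+:i\in\Z_7\}\cup\{i^-:i\in\Z_7\},$$
which consists of two rows of seven points. Define a symmetric function $d$ by
\begin{equation}\label{DefD}
d(i^+,j^+)=d(i^-,j^-)=|i-j|,\qquad d(i^+,j^-)=\psi(|i-j|),
\end{equation}
where $\psi(0)=a$, $\psi(1)=a^2$ and $\psi(2)=\psi(3)=3$.

\begin{lemma}\label{Lem1}
The function $d$ is a metric on $X$. The distances to the set $\Lambda=\{1^+,2^+,0^-,4^-,6^-\}$ are as follows:
$$\begin{array}{c|ccccccc}
i&0&1&2&3&4&5&6\\ \hline
\dist(i^+,\Lambda)&1&0&0&1&a&a^2&a\\
\dist(i^-,\Lambda)&0&1&a&1&0&1&0
\end{array}$$
\end{lemma}

\begin{proof}
On each row, $d$ is the metric of a cycle. Let $x,y$ lie in one row and $z$ in the other. Since $0<a^2-a<1$ and $0<3-a^2<1$, the function $\psi$ is $1$-Lipschitz. Hence $|d(x,z)-d(y,z)|\le d(x,y)$. Since $\psi(k)\ge k$ for $0\le k\le3$, we also have $d(x,y)\le d(x,z)+d(z,y)$. Thus $d$ is a metric.

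The two least positive values of $d$ are $1$ and $a$. Each of $0^+,3^+,1^-,3^-,5^-$ is at distance $1$ from a point of $\Lambda$. None of $4^+,6^+,2^-$ is, but they are at distance $a$ from $4^-,6^-,2^+$, respectively. Finally, $5^+$ is at distance $a^2$ from $4^-$ and $6^-$, and at distance $3$ from the other points of $\Lambda$.
\end{proof}

Moving this hole around the space gives our main result.

\begin{theorem}\label{MRS}
Let $(X,d)$ be given by \eqref{DefD} and define $T:X\to CB(X)$ by
\begin{align*}
T(i^+)&=\{(i+1)^+,\ (i+2)^+,\ i^-,\ (i-1)^-,\ (i-3)^-\},\\
T(i^-)&=\{(i-1)^-,\ (i-2)^-,\ i^+,\ (i+1)^+,\ (i+3)^+\}.
\end{align*}
Then:
\begin{itemize}
\item[\rm(i)] $X$ and all the values of $T$ are compact;
\item[\rm(ii)] $T$ is a quasi-contraction with constant $3^{-1/3}$;
\item[\rm(iii)] $\dist(x,T(x))=1$ for every $x\in X$, so $T$ has no fixed point.
\end{itemize}
\end{theorem}

\begin{proof}
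(i) The space is finite.

(ii) The maps $i^\pm\mapsto(i+1)^\pm$ and $i^\pm\mapsto(-i)^\mp$ are isometries which commute with $T$. The group that they generate acts transitively on $X$. Since $M$ is symmetric and $T(0^+)=\Lambda$, it suffices to prove that
\begin{equation}\label{Goal}
a\,e(T(y),\Lambda)\le M(0^+,y)\quad\text{for all }y\ne0^+.
\end{equation}
If $d(0^+,y)=3$, then \eqref{Goal} holds, because Lemma \ref{Lem1} gives $e(T(y),\Lambda)\le a^2$.

Seven points $y$ remain. For them we use Lemma \ref{Lem1} and the identity $\dist(0^+,T(i^+))=\dist((-i)^+,\Lambda)$.
$$\begin{array}{c|c|c|l}
y&T(y)&e(T(y),\Lambda)&\text{a term of }M(0^+,y)\\ \hline
1^+&2^+,3^+,1^-,0^-,5^-&1&\dist(0^+,T(y))=a\\
6^+&0^+,1^+,6^-,5^-,3^-&1&\dist(y,\Lambda)=a\\
0^-&6^-,5^-,0^+,1^+,3^+&1&d(0^+,y)=a\\
2^+&3^+,4^+,2^-,1^-,6^-&a&\dist(0^+,T(y))=a^2\\
5^+&6^+,0^+,5^-,4^-,2^-&a&\dist(y,\Lambda)=a^2\\
1^-&0^-,6^-,1^+,2^+,4^+&a&d(0^+,y)=a^2\\
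6^-&5^-,4^-,6^+,0^+,2^+&a&d(0^+,y)=a^2
\end{array}$$
Each row gives \eqref{Goal}.

(iii) By transitivity, $\dist(x,T(x))=\dist(0^+,\Lambda)=1$.
\end{proof}

\begin{remark}
The depths $\dist(0^+,T(k^+))$ for $k=0,1,2$ are $1,a,a^2$. Their growth by the factor $a$ can stop there because $d(0^+,3^+)=3=a^3$. Stopping after $k$ unit steps would require $a^k\le k$, and $k^{1/k}$ is largest at $k=3$. The next section turns this observation into a proof of optimality.
\end{remark}

\section{The sharp constant}

The following is the positive result recalled in Section 1.

\begin{theorem}\label{POS}
If $(X,d)$ is complete, then every quasi-contraction $T:X\to CB(X)$ with constant $q<3^{-1/3}$ has a fixed point.
\end{theorem}

\begin{proof}
We may assume that $q>0$. With $a=3^{1/3}$, choose $r\in(aq,1)$ and set $\theta=aq/r<1$. Suppose that $T$ has no fixed point. Then $\dist(x,T(x))>0$ for all $x$, so we can choose a sequence with $x_{n+1}\in T(x_n)$ and
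$$d_n:=d(x_n,x_{n+1})\le\theta^{-1/2}\dist(x_n,T(x_n)),\qquad n\ge0.$$

Fix $n\ge1$. For $0\le k\le n$, put
$$A_k=\dist(x_{n-k},T(x_n)),\qquad S_k=\sum_{j=1}^k d_{n-j},$$
and let $B=\max_{1\le k\le n}q^kS_k$. If $k<n$, then $x_{n-k}\in T(x_{n-k-1})$. Hence $\dist(x_{n-k-1},T(x_{n-k-1}))$ and $\dist(x_n,T(x_{n-k-1}))$ are at most $S_{k+1}$, and so is $d(x_{n-k-1},x_n)$. By \eqref{QC},
$$A_k\le H(T(x_{n-k-1}),T(x_n))\le q\max\{S_{k+1},A_0,A_{k+1}\}.$$
Iterating, we get $A_0\le\max\{B,qA_0,q^nA_n\}$. Since $A_0>qA_0$ and $A_n\le S_n+A_0$, it follows that $(1-q^n)A_0\le B$. Choose $n_0\ge1$ with $1-q^{n_0}\ge\theta^{1/2}$. Then
\begin{equation}\label{Rec}
d_n\le\theta^{-1}\max_{1\le k\le n}q^k(d_{n-1}+\dots+d_{n-k})\quad\text{for all }n\ge n_0.
\end{equation}

Take $C$ such that $d_m\le Cr^m$ for $m<n_0$. Let $n\ge n_0$ and assume this bound for all $m<n$. Since $k\le a^k$ for every positive integer $k$,
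$$q^k(d_{n-1}+\dots+d_{n-k})\le Ckq^kr^{n-k}\le C\theta^kr^n\le C\theta r^n.$$
So \eqref{Rec} gives $d_n\le Cr^n$. By induction this holds for all $n$, and $\{x_n\}$ converges to some $x^*$. Then $M(x_n,x^*)\to\dist(x^*,T(x^*))$. Letting $n\to\infty$ in $\dist(x_{n+1},T(x^*))\le qM(x_n,x^*)$, we obtain $\dist(x^*,T(x^*))=0$, a contradiction.
\end{proof}

Theorems \ref{MRS} and \ref{POS} together decide Question \ref{QA} for each value of $q$.

\begin{corollary}
For $q\in[0,1)$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Every quasi-contraction $T:X\to CB(X)$ with constant $q$ on a complete metric space has a fixed point.
\item[\rm(ii)] Every such mapping on a finite metric space has a fixed point.
\item[\rm(iii)] $q<3^{-1/3}$.
\end{itemize}
\end{corollary}

\section{Counterexamples in normed spaces}

One might hope that convexity restores the theorem for all $q<1$. We show that it does not, first for convex domains and then for convex values. The constants in this section are not claimed to be optimal.

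\subsection*{Convex domains}

Let $N=200$ and $Q=\Z_N\times\Z_N$, and put $\rho(i,j)=(16|i|^2+25|j|^2)^{1/2}$. A point $u\in Q$ has two \emph{horizontal} neighbors $u\pm(1,0)$ and two \emph{vertical} neighbors $u\pm(0,1)$.

\begin{lemma}\label{Lem2}
Let $(X,d)$ be a metric space containing $Q$, and suppose that
\begin{equation}\label{Grid}
\min\{\rho(u-v),16\}-0.04\le d(u,v)\le\rho(u-v)\quad\text{for all }u,v\in Q.
\end{equation}
Then there is a quasi-contraction $T:X\to CB(X)$ with constant $0.98$ whose values are subsets of $Q$ and which has no fixed point.
\end{lemma}

\begin{proof}
For $u=(i,j)\in Q$, set $\sigma_u=((-1)^j,0)$ and $b(u)=u-\sigma_u$. Define the hole
$$U(u)=\{u,\ u-\sigma_u,\ u-2\sigma_u,\ u+\sigma_u+(0,1),\ u+\sigma_u-(0,1)\}.$$
It consists of $b(u)$ and the points $b(v)$, where $v$ runs over the four neighbors of $u$. The vertical neighbors of $b(u)$ lie outside $U(u)$. Every other point of $U(u)$ has a horizontal neighbor outside $U(u)$. Therefore, for $w\in Q$,
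\begin{equation}\label{Depth}
\dist(w,Q\setminus U(u))\le
\begin{cases}5,&\text{if }w=b(u),\\4,&\text{if }w\ne b(u).\end{cases}
\end{equation}

Let $R=5.15$. Say that $x\in X$ is \emph{anchored} at $u\in Q$ if all four neighbors of $u$ are at distance less than $R$ from $x$. Each point of $Q$ is anchored at itself. If $x$ is anchored at some point, choose one such point $\pi(x)$, taking $\pi(x)=x$ when $x\in Q$, and put
$$T(x)=Q\setminus U(\pi(x)).$$
If $x$ is not anchored, put
$$T(x)=\{w\in Q:d(x,w)\ge R\}.$$
In the second case, every point of $Q$ has a neighbor in $T(x)$. A fixed point $x$ would lie in $Q$, which is impossible because then $x\in U(x)$.

In both cases, every point of $Q$ is within distance $5$ of $T(x)$. Hence
$$H(T(x),T(y))\le5\le0.98R\quad\text{for all }x,y\in X.$$
Thus \eqref{QC} holds whenever $M(x,y)\ge R$, in particular when $x$ or $y$ is not anchored.

Now let $x,y$ be anchored, and write $u=\pi(x)$, $v=\pi(y)$ and $v-u=(i,j)$. We may assume that $u\ne v$. For any neighbors $u'$ of $u$ and $v'$ of $v$,
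\begin{equation}\label{Anch}
d(x,y)\ge d(u',v')-2R\ge\min\{\rho(v'-u'),16\}-10.34.
\end{equation}
Vertical neighbors can be chosen so that $v'-u'=(i,j')$ with $|j'|\ge\min\{|j|+2,4\}$. The analogous statement holds for horizontal neighbors.

\textbf{\textit{Case 1.}} $u$ and $v$ are not neighbors. If $j=0$, then $|i|\ge2$, and horizontal neighbors give $\rho(v'-u')\ge16$. If $|j|\ge2$, vertical neighbors give $\rho(v'-u')\ge20$. If $|j|=1$, then $|i|\ge1$, and vertical neighbors give $\rho(v'-u')\ge\sqrt{241}>15.5$. By \eqref{Anch}, $M(x,y)\ge d(x,y)>R$, which suffices.

\textbf{\textit{Case 2.}} $u$ and $v$ are neighbors. Then $b(u)\notin T(y)$ and $b(v)\notin T(x)$, so \eqref{Depth} gives $H(T(x),T(y))\le4$. It is enough to show that $M(x,y)\ge4.6$.

If $u,v$ are vertical neighbors, we can arrange that $\rho(v'-u')=15$. Then $d(x,y)\ge4.66$ by \eqref{Anch}.

If they are horizontal neighbors, we may assume by symmetry that $v=b(u)$. Let $w\in T(x)$. Since $U(u)$ contains $v$ and both of its horizontal neighbors, $w-v=(k,l)$ with $|l|\ge1$ or $|k|\ge2$. So $v$ has a neighbor $v'$ such that $w-v'=(k',l')$ with $|l'|\ge2$ or $|k'|\ge3$. Then $\rho(w-v')\ge10$, and $d(y,w)\ge9.96-R=4.81$. Thus $\dist(y,T(x))\ge4.81$.
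\end{proof}

We need the following case of Dvoretzky's theorem \cite{D61}. There is an integer $n_0$ such that every real normed space of dimension at least $n_0$ has a four-dimensional subspace carrying a Euclidean norm $|\cdot|_2$ with
\begin{equation}\label{Dv}
0.999|x|_2\le\|x\|\le|x|_2.
\end{equation}

\begin{theorem}\label{CONV}
Let $C$ be a convex subset of a real normed space $E$. Assume that
\begin{itemize}
\item[\rm(i)] the affine dimension of $C$ is at least $n_0$ (possibly infinite), or
\item[\rm(ii)] $E$ is a Hilbert space and the affine dimension of $C$ is at least $4$.
\end{itemize}
Then there is a quasi-contraction $T:C\to CB(C)$ with constant $0.98$, with finite values and without fixed points.
\end{theorem}

\begin{proof}
The set $C$ contains a simplex of dimension $n_0$ in case (i), and of dimension $4$ in case (ii). The linear space parallel to this simplex contains a four-dimensional subspace $V$ satisfying \eqref{Dv}. Identify $(V,|\cdot|_2)$ with $\mathbb C^2$, put $\omega=\exp(2\pi\sqrt{-1}/N)$, and embed $Q$ in $V$ by
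$$(i,j)\mapsto\frac N{2\pi}\,(4\omega^i,5\omega^j).$$
The number $\frac N{2\pi}|\omega^i-1|=\frac N\pi\sin\frac{\pi|i|}N$ increases with $|i|$ and is at most $|i|$. It is at least $0.999\min\{|i|,4\}$, because $\sin t\ge t-t^3/6$ and $(4\pi/N)^2/6<0.001$. Together with \eqref{Dv}, this shows that the images of $u,v\in Q$ are at a distance between $0.998\min\{\rho(u-v),16\}$ and $\rho(u-v)$. So \eqref{Grid} holds.

A translate of a small multiple of this finite set lies in the simplex. Rescale the metric of $C$ and apply Lemma \ref{Lem2}.
\end{proof}

\subsection*{Convex values}

The hole will now be the part of a simplex cut off by a half-space. We begin with a numerical lemma. Write $t_+=\max\{t,0\}$, let $\delta=10^{-5}$, and define
$$\varphi(r)=\max\Big\{\frac{1+r}4,\ r+\delta(0.6-r)\Big\},\qquad r\in[0,1].$$
This function is piecewise linear with slopes $1/4$ and $1-\delta$, and $1/4\le\varphi<1$. The difference $\varphi(r)-r$ is strictly decreasing and vanishes at $r=0.6$. Moreover, $\varphi(r)=r+\delta(0.6-r)$ whenever $\varphi(r)\ge1/3$.

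Consider the compact set
$$P=\{(f,g,h,k_1,k_2)\in[0,1]^5:\ k_1\le\min\{f,g\},\ k_2\le h-g\}.$$
For a point of $P$, put
\begin{gather*}
\alpha=\varphi(f),\quad\beta=\varphi(g),\quad\gamma=\varphi(h),\quad p=1-\alpha,\quad\tau=1-\beta/\gamma,\\
k=k_1+k_2,\qquad I(t)=\int_0^t\Big(\frac1{\varphi(h-r)}-\frac1\gamma\Big)dr\quad(0\le t\le h).
\end{gather*}
Note that $k\le h$, $\tau\ge0$, and $I$ is increasing. Finally, set
\begin{align*}
s&=\min\{\gamma,\ \beta+p\tau\},\\
B_1&=\beta+(1-f)\tau-\beta I(k_2),\\
B_2&=\max\{0.55,\ \gamma-\gamma I((k-0.45)_+)\}.
\end{align*}

\begin{lemma}\label{Lem3}
There is $\eta>0$ such that $s\ge\min\{k,\ 0.66,\ B_1,\ B_2\}+2\eta$ on $P$.
\end{lemma}

\begin{proof}
All these quantities are continuous on $P$. So it suffices to show that $s\le\min\{k,0.66\}$ implies $B_1<s$ or $B_2<s$. We will use the inequality
\begin{equation}\label{Slope}
\frac1{\varphi(h-r)}-\frac1\gamma\ge\frac{\varphi(h)-\varphi(h-r)}{\gamma^2}\ge\frac r4,
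\end{equation}
which gives $I(t)\ge t^2/8$.

\textbf{\textit{Case 1.}} $s=\gamma$. Then $\varphi(k)\le\gamma\le k$. Hence $k\ge0.6$ and $\gamma\ge0.6$, and therefore $B_2<\gamma=s$.

\textbf{\textit{Case 2.}} $s<\gamma$. Then $s=\beta+p\tau$ and $\gamma-s=(\gamma-p)\tau$, so $\tau>0$ and $p<\gamma$. Also, $s=p+\beta(1-p/\gamma)\ge p$. With $L=\varphi(f)-f$, we have
$$B_1-s=L\tau-\beta I(k_2).$$
If $L<0$, we are done. Otherwise $f\le0.6$ and $p\ge0.4$. Since $p\le s\le0.66$, we have $\varphi(f)\ge0.34$, and so $L=\delta(0.6-f)\le\delta$. From $k_1\le\min\{f,g\}$ we get $\beta-k_1\ge\varphi(k_1)-k_1\ge L$. Hence
\begin{equation}\label{K2}
k_2\ge s-k_1\ge L+0.4\tau>0.
\end{equation}

If $\tau>200\delta$, then
$$\beta I(k_2)\ge k_2^2/32\ge\tau^2/200>L\tau.$$

If $\tau\le200\delta=0.002$, then $\gamma-\beta\le0.002$ and $\beta>0.398$. So $\varphi$ has slope $1-\delta$ on $[g,h]$, and $k_2\le h-g<0.003$. It follows that
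$$\gamma\le s+0.002\le f+k_2+0.002\le0.605.$$
The first inequality in \eqref{Slope} now gives
$$\beta I(k_2)\ge\frac{(1-\tau)(1-\delta)}{2\gamma}\,k_2^2\ge0.8k_2^2.$$
By \eqref{K2}, $k_2>0$ and $k_2^2\ge1.6L\tau$. Thus $\beta I(k_2)>L\tau$ again. In both situations, $B_1<s$.
\end{proof}

Fix $\varepsilon=\min\{\eta,0.4\delta\}$. Let
$$S=\Big\{x=\{x_n\}\in\ell_1:\ x_n\ge0\text{ for all }n,\ \sum_nx_n=1\Big\}.$$
For $x\in S$, put $F_x(n)=\sum_{j<n}x_j$, and let $N_x$ be the least $n$ with $F_x(n)>1-\varepsilon$. Define
$$c_x(n)=\begin{cases}1/\varphi(F_x(n)),&\text{if }n<N_x,\\0,&\text{if }n\ge N_x.\end{cases}$$

\begin{theorem}\label{CVAL}
Define $T(x)=\{z\in S:\sum_nc_x(n)z_n\le1\}$ for $x\in S$. Then:
\begin{itemize}
\item[\rm(i)] $S$ and all the sets $T(x)$ are nonempty, closed, bounded and convex in $\ell_1$;
\item[\rm(ii)] $T$ has no fixed point;
\item[\rm(iii)] $T$ is a quasi-contraction with constant $1-\varepsilon$.
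\end{itemize}
\end{theorem}

\begin{proof}
Let $e_n$ denote the unit vectors of $\ell_1$.

(i) The sequence $c_x$ has finite support, and $e_{N_x}\in T(x)$. The rest is clear.

(ii) Since $\varphi(1)=1-0.4\delta$, we have $\sum_nc_x(n)x_n>(1-\varepsilon)/\varphi(1)\ge1$.

(iii) Write $x\wedge y$ for the coordinatewise minimum. We use the metric
$$d(x,y)=\tfrac12\|x-y\|=1-\|x\wedge y\|,$$
so that $M\le1$. Fix $x,y\in S$. For $z\in S$, call $u$ \emph{admissible for $z$} if $0\le u\le z$ and $\sum_nc_y(n)u_n\le1$. Let $m(z)$ be the supremum of $\|u\|$ over such $u$.

If $z'\in T(y)$, then $z\wedge z'$ is admissible for $z$. Conversely, if $u$ is admissible, then $u+(1-\|u\|)e_{N_y}\in T(y)$. Hence
\begin{equation}\label{Dist}
\dist(z,T(y))=1-m(z).
\end{equation}
For $\lambda>0$ and admissible $u$, we have $\|u\|\le\lambda+\sum_nu_n(1-\lambda c_y(n))$. Thus
\begin{equation}\label{Dual}
m(z)\le\lambda+\sum_nz_n(1-\lambda c_y(n))_+.
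\end{equation}

By the symmetry of $M$, it suffices to prove that
\begin{equation}\label{Aim}
\dist(z,T(y))\le(1-\varepsilon)M(x,y)\quad\text{for all }z\in T(x).
\end{equation}
Let $z\in T(x)$. For $v<N_x$, put $\alpha_v=\varphi(F_x(v))$ and $\lambda_v=z_v/\alpha_v$. Then $\sum_v\lambda_v\le1$ and $\alpha_v<1$, so $z$ has positive mass on the indices $n\ge N_x$. Let $\zeta\in S$ be its normalized restriction to these indices. Then
$$z=\sum_{v<N_x}\lambda_v\big(\alpha_ve_v+(1-\alpha_v)\zeta\big)+\Big(1-\sum_{v<N_x}\lambda_v\Big)\zeta.$$
The function $\dist(\cdot,T(y))$ is convex and continuous. So we only need to check \eqref{Aim} for
$$z=e_w\quad\text{and}\quad z=\alpha_ve_v+(1-\alpha_v)e_w,\qquad\text{where }v<N_x\le w.$$
Fix such $v$ and $w$, and set
\begin{gather*}
f=F_x(v),\qquad g=F_y(v),\qquad h=F_y(w),\\
k_1=\sum_{n<v}(x\wedge y)_n,\qquad k_2=\sum_{v\le n<w}(x\wedge y)_n.
\end{gather*}
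This is a point of $P$, and we use the notation of Lemma \ref{Lem3}. In particular, $\alpha=\alpha_v$.

\textbf{\textit{Case 1.}} $w\ge N_y$. Then $e_w\in T(y)$. For $z=\alpha e_v+pe_w$, the vector $\min\{\alpha,\beta\}e_v+pe_w$ is admissible. By \eqref{Dist},
$$\dist(z,T(y))\le|\alpha-\beta|\le(1-\delta)|f-g|\le(1-\varepsilon)d(x,y).$$

\textbf{\textit{Case 2.}} $w<N_y$. Then $c_y(v)=1/\beta$ and $c_y(w)=1/\gamma$. If $z=e_w$ or $p\ge\gamma$, then $\gamma e_w$ is admissible for $z$. Otherwise $\beta(1-p/\gamma)e_v+pe_w$ is admissible, because $\beta(1-p/\gamma)\le\gamma-p\le\alpha$. Its norm is $\beta+p\tau$. In either case,
\begin{equation}\label{Low}
m(z)\ge s.
\end{equation}

We next show that
\begin{equation}\label{Up}
\begin{gathered}
1-d(x,y)\le k+\varepsilon,\qquad m(y)\le0.66+\varepsilon,\\
m(x)\le\min\{B_1,B_2\}+\varepsilon.
\end{gathered}
\end{equation}
The first inequality holds because $\sum_{n\ge w}x_n<\varepsilon$.

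For the second, apply \eqref{Dual} with $\lambda=1/2$. The function $\chi(t)=(1-\frac1{2t})_+$ is nondecreasing and $2$-Lipschitz, and $\varphi(r)\le\max\{r,1/3\}+\delta$. Comparing the sum over $n<N_y$ with an integral, we get
$$m(y)\le\frac12+\int_0^1\chi(\varphi(r))\,dr+\varepsilon\le1-\frac{\ln2}2+2\delta+\varepsilon<0.66+\varepsilon.$$

For the third, we first observe that if $0\le u\le y$ and $u_n=0$ for $n\ge w$, then
\begin{equation}\label{Gain}
\sum_nu_n\big(c_y(n)-1/\gamma\big)\ge I(\|u\|).
\end{equation}
Indeed, let $t_n=\sum_{j\ge n}u_j$. For $n<w$ we have $F_y(n)\le h-t_n$. So $c_y(n)\ge1/\varphi(h-r)$ for all $r$ in the interval $[t_{n+1},t_n]$, whose length is $u_n$. Summing over $n$ gives \eqref{Gain}.

Now apply \eqref{Dual} to $x$ with $\lambda=\beta$. The terms with $n<v$ vanish, and those with $n\ge w$ add up to at most $\varepsilon$. For $v\le n<w$,
$$(1-\beta c_y(n))_+=\tau-\beta\big(c_y(n)-1/\gamma\big),\qquad c_y(n)\ge1/\gamma.$$
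Applying \eqref{Gain} to the restriction of $x\wedge y$ to $v\le n<w$, we obtain
$$m(x)\le\beta+(1-f)\tau-\beta I(k_2)+\varepsilon=B_1+\varepsilon.$$

Next, let $u$ be admissible for $x$ and let $u'$ be its restriction to $n<w$. Then $\|u\|\le\|u'\|+\varepsilon$. Suppose that $\|u'\|>0.55$. Both $u'$ and the restriction of $x\wedge y$ to $n<w$ lie below $x$, and the latter has norm $k$. So their minimum has norm at least $\|u'\|+k-1\ge k-0.45$. This minimum lies below $y$, and \eqref{Gain} gives
$$1\ge\sum_nc_y(n)u'_n\ge\|u'\|/\gamma+I((k-0.45)_+).$$
Hence $\|u'\|\le B_2$, which is also true when $\|u'\|\le0.55$. Thus $m(x)\le B_2+\varepsilon$, and \eqref{Up} is proved.

By \eqref{Dist}, \eqref{Up}, Lemma \ref{Lem3} and \eqref{Low},
$$1-M(x,y)\le\min\{k,0.66,B_1,B_2\}+\varepsilon\le s-\varepsilon\le m(z)-\varepsilon.$$
Therefore
$$\dist(z,T(y))\le M(x,y)-\varepsilon\le(1-\varepsilon)M(x,y),$$
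which is \eqref{Aim}.
\end{proof}

\begin{corollary}
The answer to Question \ref{QA} remains negative when $X$ is a closed bounded convex subset of a Banach space and $T$ is required to have closed convex values.
\end{corollary}

\end{document}
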